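\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sym}[1]{\mathfrak S_{#1}}
\newcommand{\vi}{{\boldsymbol i}}
\newcommand{\vj}{{\boldsymbol j}}
\newcommand{\vk}{{\boldsymbol k}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}

\title{\bfseries Powers of the quantum permanent\\
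and the quantum Foulkes--Howe map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\U_q(\mathfrak{gl}_n)$-module generated by the $l$-th power of
the quantum permanent. Its classical counterpart is the image of the
Foulkes--Howe map $S^l(S^n)\to S^n(S^l)$. We show that, when one of $l,n$ is
large compared with the other, both outer symmetrizations disappear after
quantization. For transcendental $q$, the module is the whole tensor power
$(S^l)^{\otimes n}$ if $l\ge4(n-1)^2$, and is $(S^n)^{\otimes l}$ if
$n\ge4(l-1)^2$. The same holds with quartic bounds for every real
$q\ne0,\pm1$. It follows that the algebra generated by the quantum
$\alpha$-determinant module degenerates in all large degrees exactly for
$\alpha=-1,-\frac12,\dots,-\frac1{n-1}$. We also obtain a full rank theorem
for incidence matrices of transversal flags over every finite field.

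\smallskip\noindent
{\bfseries 2020 Mathematics Subject Classification:} 20G42, 20C08, 05E10.
\end{abstract}

\tableofcontents

\section{Introduction}

The Lie algebra $\mathfrak{gl}_n$ acts on polynomials in the entries of an
$n\times n$ matrix $X=(x_{ia})$ through the column indices. Write $\nu(w)$
for the number of cycles of a permutation $w$. The $\alpha$-determinant
\[
 \det\nolimits^{(\alpha)}X=\sum_{w\in\sym n}\alpha^{n-\nu(w)}
 x_{w(1)1}\cdots x_{w(n)n}
\]
is the determinant at $\alpha=-1$ and the permanent at $\alpha=1$. Matsumoto
and Wakayama \cite{MW} decomposed the cyclic module which it generates.
Kimoto, Matsumoto and Wakayama \cite{KMW} went on to the powers
$(\det^{(\alpha)}X)^l$. For general $\alpha$ such a power generates
$(S^l)^{\otimes n}$, where $S^l=S^l(\C^n)$, and the problem is to find what
is lost at special values.

At $\alpha=1$ this is an old problem of invariant theory. The module
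generated by $(\per X)^l$ is the image of the \emph{Foulkes--Howe map}
\begin{equation}\label{eq:FH}
 S^l(S^n)\longrightarrow S^n(S^l).
\end{equation}
Howe \cite{H} asked whether this map always has maximal rank, which would
imply Foulkes' conjecture. The answer is negative for $l=n=5$ \cite{MN}.
Brion \cite{B} proved surjectivity for $l$ large compared with $n$, and a
recent preprint \cite{O} gives the bound $l\ge n(n-1)$.

Kimoto and Wakayama \cite{KW} proposed to quantize this family of problems.
They introduced the elements
\begin{align*}
 \det\nolimits_q^{(\alpha)}&=\sum_{w\in\sym n}\alpha^{n-\nu(w)}q^{\ell(w)}
 x_{w(1)1}\cdots x_{w(n)n},\\
 \per_q^{(\alpha)}&=\sum_{w\in\sym n}\alpha^{n-\nu(w)}(-q)^{-\ell(w)}
 x_{w(1)1}\cdots x_{w(n)n}
\end{align*}
of the quantum matrix algebra, and treated the case $l=1$. Kimoto \cite{K}
treated the powers for $n=2$. We know of no earlier determination of the
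degenerate quantum modules for general $n$ and $l\ge2$, apart from that of
the determinant. The element which generates the symmetric tensor
representation of $\U=\U_q(\mathfrak{gl}_n)$ is
\[
 P:=\per_q^{(-1)}=\sum_{w\in\sym n}q^{-\ell(w)}x_{w(1)1}\cdots x_{w(n)n},
\]
and this is what we call the \emph{quantum permanent}. Multiplication of $l$
elements of $\U\cdot P$ defines a homomorphism
\begin{equation}\label{eq:qFH}
 (S^n)^{\otimes l}\longrightarrow(S^l)^{\otimes n},
\end{equation}
which we call the \emph{quantum Foulkes--Howe map}. At $q=1$ it factors
through \eqref{eq:FH}, so it is neither injective nor surjective when
$l,n\ge2$.

Our main result is that \eqref{eq:qFH} is surjective for $l\ge n^4$ whenever
$q$ is not a root of unity, and for $l\ge4(n-1)^2$ when $q$ is generic
(Theorem \ref{thm:main}). For transcendental $q$ we deduce that
\[
 \U\cdot P^l\cong
 \begin{cases}
 (S^l)^{\otimes n}& l\ge4(n-1)^2,\\
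 (S^n)^{\otimes l}& n\ge4(l-1)^2
 \end{cases}
\]
(Theorem \ref{thm:decomp}). In these ranges the multiplicities are therefore
Kostka numbers, whereas the stable classical multiplicities are plethysm
coefficients. We expect \eqref{eq:qFH} to have maximal rank for all $l$ and
$n$ when $q$ is generic. We do not prove this in the intermediate range, and
we make no claim about Foulkes' conjecture itself.

The paper is arranged as follows.

Section \ref{sec:pre} fixes the conventions on quantum matrices and Hecke
algebras.

In Section \ref{sec:alg} we identify $\U\cdot P^l$ with the image of
\eqref{eq:qFH}. We also show that it is enough to produce the elements
divisible by a suitable power of $C=x_{11}x_{21}\cdots x_{n1}$. This step
adapts the argument behind McKay's propagation theorem \cite{M,I}.

Section \ref{sec:main} contains the quantum part of the proof. We choose
coordinates in which conjugation by $C$ is diagonal, with $n$ distinct
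eigenvalues. Moving one factor through a product of copies of $C$ then
produces a Vandermonde matrix, which distinguishes the rows of $X$. A
many-factor version of this matrix is controlled at $q=0$, and the quadratic
bound follows by a second degeneration, at $q=1$.

In the last section we exchange $l$ and $n$, give the applications to
$\alpha$-determinants and to finite geometry, and state the remaining
conjecture.

\subsection*{Conventions}

We assume $n\ge2$. Unless stated otherwise, $q$ is a nonzero complex number
which is not a root of unity, and a square root of $q$ is fixed. When we
allow $q=1$, the algebra $\U$ is the ordinary enveloping algebra of
$\mathfrak{gl}_n$. We write $\ell(w)$ for the length of a permutation,
$K_{\lambda\mu}$ for the Kostka number, and $E^\lambda$ for the irreducible
$\U$-module of highest weight $\lambda$. We put $S^d=E^{(d)}$. A product of
subspaces of an algebra means the span of the products of their elements.

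\section{Preliminaries on quantum matrices}\label{sec:pre}

Our conventions agree with those of \cite{KW}; see also \cite{J,NYM}.
Everything in this section holds for $q=1$ as well.

\subsection{Quantum matrix algebra}

The algebra $\A$ has generators $x_{ia}$ ($1\le i,a\le n$) and relations
\begin{equation}\label{eq:rel}
\begin{gathered}
 x_{ia}x_{ja}=qx_{ja}x_{ia},\qquad x_{ia}x_{ib}=qx_{ib}x_{ia},\qquad
 x_{ib}x_{ja}=x_{ja}x_{ib},\\
 x_{ia}x_{jb}-x_{jb}x_{ia}=(q-q^{-1})x_{ib}x_{ja}
 \qquad(i<j,\ a<b).
\end{gathered}
\end{equation}
It is an iterated Ore extension, and hence a Noetherian domain. It is a
$\U$-module algebra in which each row spans a copy of the vector
representation $V=\C^n$. A second quantum enveloping algebra acts through the
row indices, and the two actions commute. The same is true of rectangular
quantum matrices.

Let $R_i^d$ be the span of the monomials of degree $d$ in the $i$-th row, so
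that $R_i^d\cong S^d$. Let $\A(m_1,\dots,m_n)$ be the span of the monomials
having degree $m_i$ in the $i$-th row for each $i$.

\begin{lem}\label{lem:order}
For any ordering $i_1,\dots,i_n$ of the rows, multiplication is an
isomorphism of $\U$-modules
\[
 R_{i_1}^{m_{i_1}}\otimes\dots\otimes R_{i_n}^{m_{i_n}}
 \longrightarrow\A(m_1,\dots,m_n).
\]
\end{lem}

\begin{proof}
Filter $\A$ by giving $x_{ia}$ the degree $ia$. Since $ib+ja<ia+jb$ for $i<j$
and $a<b$, the generators commute up to nonzero scalars in the associated
graded algebra. Hence the monomials written in any fixed order span. They
form a basis by a comparison of dimensions.
\end{proof}

We put
\[
 \cS_l=\A(l,\dots,l)\cong(S^l)^{\otimes n},\qquad
 \cS=\bigoplus_{l\ge0}\cS_l.
\]
The same filtration shows that $\cS_l=(\cS_1)^l$. The multiplicity of
$E^\lambda$ in $\cS_l$ is $K_{\lambda,(l^n)}$.

\subsection{Hecke algebra and Schur--Weyl duality}

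The Hecke algebra $\cH_d$ of $\sym d$ has generators $h_1,\dots,h_{d-1}$ with
$(h_k+q)(h_k-q^{-1})=0$, and standard basis $\{h_w\}$. It acts on
$V^{\otimes d}$ from the right. The generator $h_k$ acts on the factors
$k,k+1$ by
\begin{equation}\label{eq:h}
 (e_a\otimes e_b)h=
 \begin{cases}
 e_b\otimes e_a&a<b,\\
 q^{-1}e_a\otimes e_a&a=b,\\
 e_b\otimes e_a-(q-q^{-1})e_a\otimes e_b&a>b.
 \end{cases}
\end{equation}
The images of $\U$ and $\cH_d$ are the commutants of each other \cite{J}.
Let $*$ be the linear anti-involution $h_w\mapsto h_{w^{-1}}$. The matrix
\eqref{eq:h} is symmetric, so $*$ corresponds to transposition on
$V^{\otimes d}$. For a composition $\mu$ of $d$, put
\[
 \E_\mu=\sum_{w\in\sym\mu}q^{-\ell(w)}h_w .
\]
Then $\E_\mu^*=\E_\mu$ and $\E_\mu^2=\gamma_\mu\E_\mu$, where
$\gamma_\mu=\sum_{w\in\sym\mu}q^{-2\ell(w)}\ne0$. Moreover
$V^{\otimes d}\E_\mu\cong S^{\mu_1}\otimes S^{\mu_2}\otimes\cdots$.

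Write $e_\va=e_{a_1}\otimes\dots\otimes e_{a_d}$. A sequence
$\vi=(i_1,\dots,i_d)$ of row indices defines a $\U$-homomorphism
\[
 X_\vi:V^{\otimes d}\longrightarrow\A,\qquad
 X_\vi(e_\va)=x_{i_1a_1}\cdots x_{i_da_d}.
\]
Let $\vi s_k$ be the sequence obtained by exchanging $i_k$ and $i_{k+1}$. The
relations \eqref{eq:rel} say that
\begin{equation}\label{eq:X}
\begin{aligned}
 X_\vi(v)&=X_{\vi s_k}(vh_k)&&\text{if }i_k>i_{k+1},\\
 X_\vi(vh_k)&=q^{-1}X_\vi(v)&&\text{if }i_k=i_{k+1}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:sorted}
Let $\vj=(1^l,2^l,\dots,n^l)$ and $\mu=(l^n)$. Then
$X_\vj(v\E_\mu)=\gamma_\mu X_\vj(v)$, and $X_\vj$ maps $V^{\otimes nl}\E_\mu$
isomorphically onto $\cS_l$. Furthermore
$\U\cdot e_\vj=V^{\otimes nl}\E_\mu$.
\end{lem}

\begin{proof}
The identity follows from \eqref{eq:X}. Thus $X_\vj$ maps
$V^{\otimes nl}\E_\mu$ onto $\cS_l$, and these spaces have equal dimensions.

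The weight space containing $e_\vj$ is $e_\vj\cH_{nl}$. It is a direct
summand of the $\cH_{nl}$-module $V^{\otimes nl}$, and is isomorphic to
$\E_\mu\cH_{nl}$ by $e_\vj\mapsto\E_\mu$. So the images of $e_\vj$ under the
$\cH_{nl}$-endomorphisms of $V^{\otimes nl}$ are exactly the elements of
$V^{\otimes nl}\E_\mu$. These endomorphisms form the image of $\U$.
\end{proof}

\section{The algebra generated by quantum permanents}\label{sec:alg}

\subsection{Cyclic modules and products}

For $z\in\cH_n$ put
\[
 f_z=X_{(1,\dots,n)}(e_{(1,\dots,n)}z)\in\cS_1 .
\]
Lemma \ref{lem:sorted} with $l=1$ gives
$\U\cdot f_z=X_{(1,\dots,n)}(V^{\otimes n}z)$. By \eqref{eq:X}, the quantum
permanent $P$ is $f_z$ for $z=\E_{(n)}$. We define
\[
 \cW_1=\U\cdot P\cong S^n,\qquad \cW_l=(\cW_1)^l\subset\cS_l,\qquad
 \cW_0=\C .
\]
Thus $\cW_l$ is the image of the quantum Foulkes--Howe map. The module
$\cW_1$ corresponds to the tensors on which every $h_k$ acts by $q^{-1}$. Its
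highest weight vector is
\[
 C=x_{11}x_{21}\cdots x_{n1},
\]
and for $2\le a\le n$ it contains the element
\begin{equation}\label{eq:w}
 u(a)=\sum_{j=1}^nq^{j-1}p_j(a),\qquad
 p_j(a)=x_{11}\cdots x_{j-1,1}\,x_{ja}\,x_{j+1,1}\cdots x_{n1}.
\end{equation}

Let $\vi=(1,\dots,n,\ \dots,\ 1,\dots,n)$, with $l$ blocks. Sort it into
$\vj=(1^l,\dots,n^l)$ by removing strict descents one at a time, say at the
positions $b_1,\dots,b_p$. Put $g=h_{b_1}\cdots h_{b_p}$. This is the
standard basis element for the permutation which transposes an $l\times n$
array. By \eqref{eq:X} and \eqref{eq:h},
\begin{equation}\label{eq:g}
 X_\vi(v)=X_\vj(vg),\qquad e_\vi=e_\vj\,g^* .
\end{equation}
In particular, Lemma \ref{lem:sorted} gives
\begin{equation}\label{eq:xi}
 \cW_l\cong V^{\otimes nl}\,\xi_{n,l},\qquad
 \xi_{n,l}:=\E_{(n^l)}\,g\,\E_{(l^n)} .
\end{equation}

\begin{prop}\label{prop:cyclic}
Let $q$ be real, the value $q=1$ being allowed. Suppose that $z\in\cH_n$ acts
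on $V^{\otimes n}$ by a real symmetric positive semidefinite matrix. Then
\[
 \U\cdot f_z^{\,l}=(\U\cdot f_z)^l\qquad(l\ge1).
\]
If $q$ is real or transcendental, then $\U\cdot P^l=\cW_l$.
\end{prop}

\begin{proof}
The left side is contained in the right side. Put
$z_l=z\otimes\dots\otimes z\in\cH_{nl}$ and $\eta=g\E_{(l^n)}$. By
\eqref{eq:g},
\[
 f_z^{\,l}=X_\vj(e_\vj\,g^*z_lg),\qquad
 (\U\cdot f_z)^l=X_\vj(V^{\otimes nl}z_lg).
\]
By Lemma \ref{lem:sorted}, the two sides have dimensions
$\rank(\eta^*z_l\eta)$ and $\rank(z_l\eta)$, the ranks being taken on
$V^{\otimes nl}$. These ranks are equal, because $\eta$ is real and $z_l$ is
positive semidefinite.

For real $q$, the element $\E_{(n)}$ acts by a positive multiple of an
orthogonal projection, so this applies to $P$. For $z=\E_{(n)}$ both matrices
have entries in $\Z[q^{\pm1}]$. Their ranks are therefore the same for all
transcendental $q$, and we may choose a real one.
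\end{proof}

\subsection{Multiplication by symmetric tensors}

For $r\ge1$ put $\fa_r=\U\cdot C^r\cong S^{nr}$. Note that $\fa_1=\cW_1$. For
$q=1$ and $r=1$, the next statement is the one underlying McKay's propagation
theorem \cite{M}. As in Ikenmeyer's proof \cite{I}, we treat one row at a
time.

\begin{prop}\label{prop:mult}
If $m\ge nr$, then $\cS_m=\cS_{m-r}\,\fa_r=\fa_r\,\cS_{m-r}$. This holds for
$q=1$ too.
\end{prop}

\begin{proof}
For $d\ge r$, let $\delta:S^d\to S^r\otimes S^{d-r}$ be the embedding of
$\U$-modules, which is unique up to a scalar. Consider the composite
\[
 \theta:S^a\otimes S^d\xrightarrow{\ 1\otimes\delta\ }
 S^a\otimes S^r\otimes S^{d-r}\longrightarrow S^{a+r}\otimes S^{d-r},
\]
where the second arrow multiplies the first two factors. We claim that
$\theta$ is surjective if $a+r\ge d$.

Identify its source and target with the spaces of row degrees $(a,d)$ and
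$(a+r,d-r)$ in the algebra of $2\times n$ quantum matrices. Let $E$ be the
raising operator of the algebra $\U_q(\mathfrak{sl}_2)$ which acts on the
rows. It kills the polynomials in the first row. On polynomials of degree $d$
in the second row, $E^r$ is a nonzero $\U$-homomorphism, hence a nonzero
multiple of $\delta$. By the coproduct formula, $\theta$ is therefore a
nonzero multiple of $E^r$. In a finite dimensional
$\U_q(\mathfrak{sl}_2)$-module, $E^r$ maps the space of weight $\kappa$ onto
the space of weight $\kappa+2r$ whenever $\kappa+r\ge0$. Here $\kappa=a-d$,
and the claim follows.

For a row $i$, apply $\delta$, identify $S^r$ with $R_i^r$, and multiply.
This gives a map
\[
 \theta_i:\A(m_1,\dots,m_n)\otimes S^d\longrightarrow
 \A(m_1,\dots,m_i+r,\dots,m_n)\otimes S^{d-r}.
\]
Apply Lemma \ref{lem:order} with the $i$-th row placed last. It identifies
$\theta_i$ with $1\otimes\theta$. So $\theta_i$ is surjective if
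$m_i+r\ge d$.

Start from $\cS_{m-r}\otimes S^{nr}$ and apply $\theta_1,\dots,\theta_n$ in
turn. At each step $m_i+r=m\ge nr\ge d$, so the composite maps onto $\cS_m$.
The composite has the form $f\otimes s\mapsto f\,\iota(s)$, where
$\iota:S^{nr}\to\cS_r$ is a $\U$-homomorphism. It sends the highest weight
vector to a nonzero multiple of $x_{11}^r\cdots x_{n1}^r$, and so its image
is $\fa_r$. This proves the first equality.

For the second, reverse the order of the tensor factors, place the $i$-th row
first, and use the lowering operator instead of $E$.
\end{proof}

\subsection{A criterion in the commutative case}

We use a bar for objects at $q=1$.

\begin{prop}\label{prop:criterion}
Let $B=\bigoplus_lB_l$ be a graded $\mathfrak{gl}_n$-stable subalgebra of
$\bar\cS$. Suppose that $B$ contains $C$ and $\bar\cS_1C^r$ for some $r\ge1$.
Then $B_l=\bar\cS_l$ for all $l\ge2(n-1)r$.
\end{prop}

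\begin{proof}
The space $\{f\,;\,\bar\cS_1f\subset B\}$ is $\mathfrak{gl}_n$-stable. Hence
$\bar\cS_1\bar\fa_r\subset B$. We also have $\bar\fa_1\subset B$.

Since $l-(n-2)r\ge nr$, we can apply Proposition \ref{prop:mult} $n-1$ times.
We get $\bar\cS_l=\bar\cS_m(\bar\fa_r)^{n-1}$, where $m=l-(n-1)r\ge n-1$. The
same proposition with $r=1$ gives
$\bar\cS_m=\bar\cS_{n-1}(\bar\fa_1)^{m-n+1}$. By commutativity,
\[
 \bar\cS_l=(\bar\cS_1\bar\fa_r)^{n-1}(\bar\fa_1)^{m-n+1}\subset B.\qedhere
\]
\end{proof}

\section{Surjectivity of the quantum Foulkes--Howe map}\label{sec:main}

\subsection{Conjugation by the highest weight vector}

We work in the division ring of fractions of $\A$. For $1\le i\le n$ and
$2\le a\le n$, put
\[
 t_i(a)=x_{ia}x_{i1}^{-1},\qquad t_0(a)=0,\qquad
 \tau_i(a)=t_i(a)-t_{i-1}(a).
\]
This change of variables is of the kind used in Cauchon's deleting
derivations algorithm \cite{C}. Let $V'$ be the span of $e_2,\dots,e_n$. Its
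tensor powers are stable under the Hecke algebra. Define linear maps on
$V'^{\otimes d}$ by
\[
 \tau_\vi(e_\va)=\tau_{i_1}(a_1)\cdots\tau_{i_d}(a_d).
\]

\begin{lem}\label{lem:tau}
The following hold.
\begin{enumerate}
\item[\upshape(1)] The element $x_{k1}\tau_i(a)x_{k1}^{-1}$ equals
$q\tau_i(a)$ if $i\le k$, and $q^{-1}\tau_i(a)$ if $i>k$. In particular
$C\tau_i(a)C^{-1}=q^{n+2-2i}\tau_i(a)$.
\item[\upshape(2)] We have $u(a)=\sum_{i=1}^nc_i\tau_i(a)\,C$, where
$c_i=1+q^2+\dots+q^{2(n-i)}\ne0$.
\item[\upshape(3)] If $i_b>i_{b+1}$, then
$\tau_\vi(v)=q^{-1}\tau_{\vi s_b}(vh_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The relations \eqref{eq:rel} give
\begin{equation}\label{eq:conj}
 x_{k1}t_i(a)x_{k1}^{-1}=
 \begin{cases}
 q\,t_i(a)&i\le k,\\
 q^{-1}t_i(a)+(q-q^{-1})t_k(a)&i>k.
 \end{cases}
\end{equation}
Taking differences in $i$ proves (1).

Substitute $x_{ja}=\sum_{i\le j}\tau_i(a)x_{j1}$ in \eqref{eq:w}. By (1),
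$p_j(a)=\sum_{i\le j}q^{j-2i+1}\tau_i(a)C$. Multiplying by $q^{j-1}$ and
summing over $j$ proves (2).

For (3) it suffices to take $d=2$. For two families $y,y'$ indexed by
$2,\dots,n$, let $\langle y,y'\rangle$ be the linear map
$e_a\otimes e_b\mapsto y(a)y'(b)$. For $i<j$, formula \eqref{eq:conj} gives,
on $V'\otimes V'$,
\begin{align*}
 X_{(i,i)}&=q\langle t_i,t_i\rangle\,x_{i1}^2,\qquad
 X_{(j,i)}=\langle t_j,t_i\rangle\,x_{i1}x_{j1},\\
 X_{(i,j)}&=\bigl(q^{-1}\langle t_i,t_j\rangle
 +(q-q^{-1})\langle t_i,t_i\rangle\bigr)x_{i1}x_{j1}.
\end{align*}
By \eqref{eq:X} we get
$\langle t_i,t_i\rangle(vh)=q^{-1}\langle t_i,t_i\rangle(v)$, and then
\[
 \langle t_j-t_i,\,t_i\rangle(v)=q^{-1}\langle t_i,\,t_j-t_i\rangle(vh).
\]
The last identity holds trivially for $j=i$ and for $i=0$. Subtract from it
the identity for $j-1$. This gives
$\langle\tau_j,t_i\rangle(v)=q^{-1}\langle t_i,\tau_j\rangle(vh)$ for $j>i$.
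Subtracting the corresponding identity for $i-1$ proves (3).
\end{proof}

Let $0\le k_1<\dots<k_d\le m-1$. Form the product of $m$ elements of $\cW_1$
which has $u(a_b)$ in position $k_b+1$, for $1\le b\le d$, and $C$ in all
other positions. By Lemma \ref{lem:tau} (1) and (2), it equals a power of $q$
times $Y_\vk(e_\va)C^m$, where
\begin{equation}\label{eq:Y}
 Y_\vk=\sum_{\vi\in\{1,\dots,n\}^d}c_\vi\,q^{-2\,\vi\cdot\vk}\,\tau_\vi,
 \qquad c_\vi=c_{i_1}\cdots c_{i_d},\qquad \vi\cdot\vk=\sum_bi_bk_b .
\end{equation}
Therefore
\begin{equation}\label{eq:YW}
 Y_\vk(v)\,C^m\in\cW_m\qquad(v\in V'^{\otimes d}).
\end{equation}

\begin{ex}\label{ex:one}
The subspace of weight $(nl-1,1,0,\dots,0)$ in $\cW_l$ is spanned by
\[
 \sum_{i=1}^nc_iq^{-2ik}\tau_i(2)\,C^l\qquad(0\le k\le l-1).
\]
The elements $\tau_i(2)$ are linearly independent, since the $p_j(2)$ are. By
the Vandermonde determinant, this subspace has dimension $\min(l,n)$. So
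$E^{(nl-1,1)}$ occurs in $\cW_l$ with multiplicity $\min(l,n)-1$. At $q=1$ it
does not occur at all. We also see that $\cW_l=\cS_l$ is impossible for
$1\le l<n$.
\end{ex}

\subsection{Weight spaces near the highest weight}

Let $\cS_m(d)$ be the span of the monomials in $\cS_m$ having exactly $d$
factors outside the first column.

\begin{prop}\label{prop:few}
The inclusion $\cS_m(d)\subset\cW_m$ holds in each of the following cases:
\begin{enumerate}
\item[\upshape(1)] $m\ge nd$;
\item[\upshape(2)] $m\ge n+d-1$, and $q$ is an indeterminate, the ground
field being $\C(q^{1/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$. Let $T$ be the span of all
$\tau_\vi(v)$ with $\vi\in\{1,\dots,n\}^d$ and $v\in V'^{\otimes d}$. In a
monomial of $\cS_m(d)$, write each factor $x_{ja}$ with $a\ge2$ as
$t_j(a)x_{j1}$. Then move all the $x_{k1}$ to the right by Lemma
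\ref{lem:tau} (1). This shows that $\cS_m(d)\subset TC^m$. By \eqref{eq:YW},
it suffices to prove that the elements $Y_\vk(v)$ span $T$.

(1) Let $k_b$ run independently over $(b-1)n,\dots,bn-1$. The matrix
$(q^{-2\,\vi\cdot\vk})_{\vk,\vi}$ is then a Kronecker product of $d$
Vandermonde matrices with rescaled columns. It is invertible because
$q^{-2},\dots,q^{-2n}$ are distinct. As $c_\vi\ne0$, every $\tau_\vi$ is a
linear combination of the $Y_\vk$.

(2) Let $\cO$ be the local ring of $\C[q^{1/2}]$ at $q^{1/2}=0$, and let $L$
be the $\cO$-span of the standard basis of $V'^{\otimes d}$. By \eqref{eq:h},
each operator $qh_b$ preserves $L$. Let $I$ be the set of weakly increasing
sequences in $\{1,\dots,n\}^d$, and put $\rho=(-1,0,\dots,d-2)$. Define
\[
 \sigma_\beta=c_\beta\,q^{-\beta\cdot\beta-2\beta\cdot\rho}\,\tau_\beta
 \quad(\beta\in I),\qquad
 \Lambda=\sum_{\beta\in I}\sigma_\beta(L).
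\]
Let $\beta\in I$ be the increasing rearrangement of a sequence $\vi$, and let
$\inv(\vi)$ be the number of strict inversions of $\vi$. Lemma \ref{lem:tau}
(3) gives
\begin{equation}\label{eq:sort}
 \tau_\vi(v)=q^{-2\inv(\vi)}\,\tau_\beta(v\,g_\vi),
\end{equation}
where $g_\vi$ is a product of $\inv(\vi)$ operators $qh_b$. So $\Lambda$ is a
finitely generated $\cO$-module which spans $T$.

Fix $\mu\in I$ and take $\vk=\mu+\rho$. This sequence is strictly increasing,
with $k_1\ge0$ and $k_d\le n+d-2\le m-1$. From \eqref{eq:Y} and
\eqref{eq:sort} we obtain
\begin{equation}\label{eq:gauss}
 q^{\mu\cdot\mu}\,Y_\vk(v)=\sum_\vi q^{\varepsilon(\vi)}
 \sigma_\beta(v\,g_\vi),
\end{equation}
where $\beta$ denotes the increasing rearrangement of $\vi$ and
\[
 \varepsilon(\vi)=(\mu-\beta)\cdot(\mu-\beta)
 +2\bigl((\beta-\vi)\cdot\vk-\inv(\vi)\bigr).
\]
Removing a strict descent at position $b$ increases the scalar product with
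$\vk$ by $(i_b-i_{b+1})(k_{b+1}-k_b)\ge1$. Hence the second summand of
$\varepsilon(\vi)$ is nonnegative, and $\varepsilon(\vi)>0$ if
$\beta\ne\mu$.

Suppose that $\beta=\mu$ and $\vi\ne\mu$. The last step in sorting $\vi$
takes place at a position $b$ with $\mu_b<\mu_{b+1}$. There
$k_{b+1}-k_b\ge2$, and so again $\varepsilon(\vi)>0$. Finally,
$\varepsilon(\mu)=0$ and $g_\mu=1$. Thus \eqref{eq:gauss} gives
\[
 q^{\mu\cdot\mu}\,Y_{\mu+\rho}(v)\equiv\sigma_\mu(v)\pmod{q\Lambda}
 \qquad(\mu\in I,\ v\in L).
\]
By Nakayama's lemma, the elements on the left generate $\Lambda$. Hence they
span $T$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Suppose that $q$ is not a root of unity.
\begin{enumerate}
\item[\upshape(1)] We have $\cW_l=\cS_l$ for all $l\ge n^4$.
\item[\upshape(2)] There is a finite set $\Sigma_n$ of algebraic numbers such
that, if $q\notin\Sigma_n$, then $\cW_l=\cS_l$ for all $l\ge4(n-1)^2$.
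\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $r=(n-1)(n^2-1)$ and $m=r+n-1=n^2(n-1)$. A monomial of $\cS_{n-1}$
has at most $n(n-1)$ factors outside the first column. So Proposition
\ref{prop:few} (1) gives $\cS_{n-1}C^r\subset\cW_m$.

The space $\{f\in\cS_r\,;\,\cS_{n-1}f\subset\cW_m\}$ is $\U$-stable. Indeed,
if $\mathsf s$ denotes the antipode, then
\[
 f'\,(y\cdot f)=\sum y_{(2)}\cdot
 \bigl((\mathsf s^{-1}(y_{(1)})\cdot f')\,f\bigr)\qquad(y\in\U),
\]
and both $\cS_{n-1}$ and $\cW_m$ are submodules. Hence
$\cS_{n-1}\fa_r\subset\cW_m$.

Now let $l\ge n^4$, so that $l\ge nr$ and $l\ge m$. Apply Proposition
\ref{prop:mult} once on the right with $\fa_r$, and then repeatedly on the
left with $\fa_1=\cW_1$. We get
\[
 \cS_l=\cS_{l-r}\,\fa_r=\cW_{l-m}\,\cS_{n-1}\,\fa_r
 \subset\cW_{l-m}\cW_m=\cW_l .
\]

(2) First let $q$ be an indeterminate. Let $\cO'$ be the local ring of
$\C[q^{1/2}]$ at $q^{1/2}=1$, and let $\A'$ be the $\cO'$-algebra generated
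by the $x_{ia}$. It is free over $\cO'$ on the ordered monomials, and its
reduction is the commutative polynomial ring $\bar\A$.

Let $B_l\subset\bar\cS_l$ be the image of $\cW_l\cap\A'$ under reduction.
The submodule $\cW_l\cap\A'$ of $\cS_l\cap\A'$ is saturated, so
$\dim B_l=\dim\cW_l$. The sum $B=\bigoplus_lB_l$ is a graded subalgebra of
$\bar\cS$ containing $C$. The Chevalley generators preserve $\cW_l\cap\A'$
and reduce to the classical Chevalley generators. The centre of
$\mathfrak{gl}_n$ acts on each $B_l$ by a scalar. So $B$ is
$\mathfrak{gl}_n$-stable.

Apply Proposition \ref{prop:few} (2) with $m=2n-1$ and $d\le n$. It shows
that every element $x_{1a_1}\cdots x_{na_n}C^{2n-2}$ lies in
$\cW_{2n-1}\cap\A'$. Hence $\bar\cS_1C^{2n-2}\subset B$. By Proposition
\ref{prop:criterion}, $B_{l_0}=\bar\cS_{l_0}$ for $l_0=4(n-1)^2$. Comparing
dimensions gives $\cW_{l_0}=\cS_{l_0}$.

By \eqref{eq:xi}, this says that the matrix of $\xi_{n,l_0}$ on
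$V^{\otimes nl_0}$ has a nonzero minor of size $\dim\cS_{l_0}$. This minor
belongs to $\Z[q^{\pm1}]$. Let $\Sigma_n$ be its set of zeros. For a complex
number $q\notin\Sigma_n$ which is not a root of unity, we then have
$\cW_{l_0}=\cS_{l_0}$. The equality extends to all $l\ge l_0$, because
$\cS_l=\cS_{l-1}\cW_1$ for $l\ge n$ by Proposition \ref{prop:mult}.
\end{proof}

\section{Reciprocity and applications}

\subsection{Irreducible decomposition of $\U\cdot P^l$}

For $\lambda\vdash nl$, let $M^\lambda$ be the corresponding irreducible
$\cH_{nl}$-module, and let $m_{n,l}^\lambda$ be the rank of $\xi_{n,l}$ on
$M^\lambda$. If $\lambda$ has at most $n$ rows, then by \eqref{eq:xi} this is
the multiplicity of $E^\lambda$ in $\cW_l$. The rank of $\E_\mu$ on
$M^\lambda$ is $K_{\lambda\mu}$, so
\begin{equation}\label{eq:upper}
 m_{n,l}^\lambda\le\min\{K_{\lambda,(l^n)},\,K_{\lambda,(n^l)}\}.
\end{equation}
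The transpositions of an $l\times n$ array and of an $n\times l$ array are
inverse permutations. Hence $\xi_{l,n}=\xi_{n,l}^*$. Each $M^\lambda$ is
isomorphic to its dual with respect to $*$, and we obtain the reciprocity
\begin{equation}\label{eq:recip}
 m_{n,l}^\lambda=m_{l,n}^\lambda .
\end{equation}

\begin{thm}\label{thm:decomp}
Let $l,n\ge2$, and let $q$ be transcendental.
\begin{enumerate}
\item[\upshape(1)] If $l\ge4(n-1)^2$, then
\[
 \U\cdot P^l\cong(S^l)^{\otimes n}\cong
 \bigoplus_{\lambda\vdash nl}(E^\lambda)^{\oplus K_{\lambda,(l^n)}}.
\]
\item[\upshape(2)] If $n\ge4(l-1)^2$, then the map \eqref{eq:qFH} is
injective, and
\[
 \U\cdot P^l\cong(S^n)^{\otimes l}\cong
 \bigoplus_{\lambda\vdash nl}(E^\lambda)^{\oplus K_{\lambda,(n^l)}}.
\]
\end{enumerate}
For every real $q\ne0,\pm1$, the same conclusions hold when $l\ge n^4$ and
$n\ge l^4$ respectively.
\end{thm}

\begin{proof}
By Proposition \ref{prop:cyclic}, $\U\cdot P^l=\cW_l$. So (1) follows from
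Theorem \ref{thm:main}.

For (2), apply Theorem \ref{thm:main} to $l\times l$ matrices in degree $n$.
It gives $m_{l,n}^\lambda=K_{\lambda,(n^l)}$ for all $\lambda$ with at most
$l$ rows. For the other $\lambda$, both sides vanish by \eqref{eq:upper}. By
\eqref{eq:recip}, $\cW_l$ has the same multiplicities as $(S^n)^{\otimes l}$,
of which it is a quotient.
\end{proof}

\subsection{Singular values of $\alpha$-determinants}

Put $V^{(\alpha)}=\U\cdot\det_q^{(\alpha)}\subset\cS_1$. A value $\alpha$ is
singular when $V^{(\alpha)}\ne\cS_1$. In \cite{KW} the singular values are
divided into the classical ones $-1,-\frac12,\dots,-\frac1{n-1}$, the
semi-classical ones and the quantum ones. Only the first kind persists in
products of high degree.

\begin{cor}
Let $q$ and $l$ be as in either part of Theorem \ref{thm:main}, and let
$\alpha\in\C$. Then $(V^{(\alpha)})^l=\cS_l$ if and only if
$\alpha\notin\{-1,-\frac12,\dots,-\frac1{n-1}\}$.
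\end{cor}

\begin{proof}
By \eqref{eq:X}, $\det_q^{(\alpha)}=f_z$ with
$z=\sum_w\alpha^{n-\nu(w)}q^{\ell(w)}h_w$. This element acts on
$e_1^{\otimes n}$ by
\[
 \sum_{w\in\sym n}\alpha^{n-\nu(w)}=\prod_{k=1}^{n-1}(1+k\alpha).
\]
If this scalar is nonzero, then $C\in V^{(\alpha)}$. Hence
$\cW_1\subset V^{(\alpha)}$, and Theorem \ref{thm:main} applies. If it is
zero, then $V^{(\alpha)}$ has no vector of weight $(n,0,\dots,0)$, and so
$C^l\notin(V^{(\alpha)})^l$.
\end{proof}

The results of Section \ref{sec:alg} also apply at $q=1$. There the positive
singular values for $l=1$ are $1,\frac12,\dots,\frac1{n-1}$ \cite{MW}. The
value $1$ remains singular for every power, by \eqref{eq:FH}. The others do
not.

\begin{cor}
Let $q=1$, and let $k\ge2$ be an integer. If $l\ge2(n-1)^2$, then
$(\det^{(1/k)}X)^l$ generates the $\mathfrak{gl}_n$-module
$\bar\cS_l\cong(S^l)^{\otimes n}$.
\end{cor}

\begin{proof}
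We have $\det^{(1/k)}X=f_z$ for the central element
$z=\sum_wk^{\nu(w)-n}w$. It acts on $M^\lambda$ by
$\prod_{(i,j)\in\lambda}(1+(j-i)/k)$; see \cite{MW}. This number is positive
if $\lambda$ has at most $k$ rows, and zero otherwise. So Proposition
\ref{prop:cyclic} applies, and $B=\bigoplus_l\U\cdot f_z^{\,l}$ is a
subalgebra of $\bar\cS$.

The space $B_1$ contains the isotypic components of types $(n)$ and $(n-1,1)$
of $\bar\cS_1$. Hence it contains all the $p_j(a)$ of \eqref{eq:w}, including
$p_j(1)=C$. Since
\[
 p_1(a_1)\cdots p_n(a_n)=x_{1a_1}\cdots x_{na_n}C^{n-1},
\]
Proposition \ref{prop:criterion} applies with $r=n-1$.
\end{proof}

\subsection{Transversal flags over finite fields}

Let $Q$ be a prime power. In $\mathbb F_Q^{nl}$, consider the flags
$F_1\subset\dots\subset F_l$ with $\dim F_a=an$, and the flags
$G_1\subset\dots\subset G_n$ with $\dim G_b=bl$. We call $F$ and $G$
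\emph{transversal} if $\dim(F_a\cap G_b)=ab$ for all $a$ and $b$. The
incidence matrix of this relation is a vector space analogue of the matrix
which Black and List \cite{BL} attached to Foulkes' conjecture. The following
result may be compared with Kantor's rank theorem for inclusion of subspaces
\cite{Ka}.

\begin{cor}
For every prime power $Q$ and all $l\ge n^4$, the rank over $\mathbb Q$ of
the incidence matrix of transversality equals the number of flags $G$.
\end{cor}

\begin{proof}
Take $q=Q^{-1/2}$ and put $T_w=q^{-\ell(w)}h_w$. The generators then satisfy
$(T_s+1)(T_s-Q)=0$. By Iwahori's theorem \cite{Iw}, $\cH_{nl}$ acts on the
functions on complete flags, with $T_w$ acting as the incidence operator for
relative position $w$.

The element $\xi_{n,l}$ is a nonzero multiple of the sum of the $T_w$ over
one double coset of $\sym{(n^l)}$ and $\sym{(l^n)}$. This is the double coset
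in which each block of size $n$ meets each block of size $l$ exactly once,
and it describes transversality. So the rank in question is the rank of
$\xi_{n,l}$ on the functions on complete flags.

By Theorem \ref{thm:main} (1) and \eqref{eq:upper}, the elements $\xi_{n,l}$
and $\E_{(l^n)}$ have the same rank on every irreducible module. They
therefore have the same rank on every finite dimensional module. The rank of
$\E_{(l^n)}$ on the functions on complete flags is the number of flags $G$.
\end{proof}

\subsection{The remaining range}

Theorem \ref{thm:decomp} and Example \ref{ex:one} suggest that
\eqref{eq:upper} is the only restriction on the multiplicities.

\begin{conj}
If $q$ is transcendental, then
\[
 m_{n,l}^\lambda=\min\{K_{\lambda,(l^n)},\,K_{\lambda,(n^l)}\}
\]
for all $n$, $l$ and $\lambda\vdash nl$.
\end{conj}

By Proposition \ref{prop:mult} and \eqref{eq:recip}, it would be enough to
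prove this for $l=n$. Our method cannot reach that case. Every constituent of
$\cS_{l-r}\fa_r$ has first row of length at least $nr$, while $\cS_l$
contains $E^{(l^n)}$. Thus the method requires $l\ge nr$. On the other hand,
by Example \ref{ex:one}, the inclusion $\cS_1C^r\subset\cW_{r+1}$ forces
$r\ge n-1$.

\end{document}
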